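\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\k}{\mathbf{k}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\we}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}

\title[Compatibility of Feigin-Odesskii brackets]{Compatibility of Feigin-Odesskii brackets via hyperplane sections}
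\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Markarian-Polishchuk classification of compatible Feigin-Odesskii brackets attached to normal elliptic curves in $\P^n$. It rests on a formula showing that along a transversal hyperplane, the Hamiltonian flow of its equation is $\dot a_i=a_i^2$. From this formula we deduce, by one argument for all $n\ge 3$, that two brackets are compatible exactly when their curves lie on a surface of minimal degree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\k$ is algebraically closed of characteristic zero, and $n\ge 3$.

Let $E\sub\P^n=\P V$ be a normal elliptic curve, that is, a smooth curve of genus one embedded by a complete linear system of degree $n+1$. Feigin and Odesskii \cite{FO}, and independently Polishchuk \cite{P}, attached to $E$ a Poisson bivector $\Pi_E$ on $\P^n$, well defined up to a constant factor. It is called the FO bracket of $E$. A collection of Poisson bivectors is {\it compatible} if their pairwise Schouten brackets vanish, so that their whole linear span consists of Poisson bivectors.

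Odesskii and Wolf \cite{OW} found $9$-dimensional spaces of compatible brackets containing $\Pi_E$. Hua and Polishchuk \cite{HP} obtained these spaces, and some others, from anticanonical linear systems on surfaces. Markarian and Polishchuk then determined all compatible collections of FO brackets. The purpose of this note is to give a simpler proof of their result, which consists of the following two statements.

\medskip

\noindent
{\bf Theorem A} (\cite[Thm.\ A]{MP}).
{\it Let $(E_i)_{i\in I}$ be normal elliptic curves in $\P^3=\P V$. The collection $(\Pi_{E_i})$ is compatible precisely in the following two cases: some quadric, smooth or not, contains every $E_i$; or the pencils of quadrics defining the $E_i$ all lie in one $3$-dimensional subspace of $S^2V^*$.}

\medskip

For $n\ge4$ and a line bundle $M\in\Pic_2(E)$, the lines spanned by the divisors of $|M|$ sweep out a rational normal scroll $S_M\sub\P^n$. We write $\SS_E$ for the set of these scrolls.

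\medskip

\noindent
{\bf Theorem B} (\cite[Thm.\ B]{MP}).
{\it Let $(E_i)_{i\in I}$ be normal elliptic curves in $\P^n$, $n\ge 4$. The collection $(\Pi_{E_i})$ is compatible precisely in the following two cases:
\begin{itemize}
\item some scroll belongs to $\SS_{E_i}$ for every $i$;
\item $n=5$ and some Veronese surface contains every $E_i$.
\end{itemize}}

\medskip

An irreducible nondegenerate surface in $\P^n$ has degree at least $n-1$, and is said to be {\it of minimal degree} when equality holds. Quadrics, scrolls and Veronese surfaces are all of this kind, and we treat them together by proving the case of two curves in the following form.

\medskip

\noindent
{\bf Theorem C}.
{\it For distinct normal elliptic curves $E_1,E_2\sub\P^n$, one has $[\Pi_{E_1},\Pi_{E_2}]=0$ if and only if $E_1\cup E_2$ lies on a surface of minimal degree.}

\medskip

The proof of necessity in \cite{MP} has three main ingredients. The first is a \v{C}ech computation of the conormal Lie algebras of $\Pi_E$ (later generalized in \cite{GM}). The second is a case by case description of the locus where $\Pi_E$ has rank $\le2$, based on the structure of rank $2$ bundles on $E$. The third is a comparison of the image of $\Pi_E$ with the fibration of the secant variety in scrolls. The last two can also be extracted from the classification of all symplectic leaves in \cite{CKS}. Sufficiency is quoted in \cite{MP} from \cite{HP}, where it is proved using shifted Poisson structures on derived moduli stacks; see \cite{OW}, \cite{NP} for explicit formulas.

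We replace all of these by one formula, whose proof takes a few lines (Lemma \ref{main-lem}). If a hyperplane $H=\{s=0\}$ is transversal to $E$, then the points of $E\cap H$ have natural representatives $e_0,\ldots,e_n\in V$, and
$$\Pi_E(s,\cdot)=\sum a_i^2e_i \quad\text{at the point}\quad \sum a_ie_i .$$
Expanding at $e_0$ gives the linear part of $\Pi_E$ along $E$. Solving $\dot a_i=a_i^2$ shows that the general trajectories in $H$ are rational normal curves through $E\cap H$; such curves will be the hyperplane sections of the required surface. Lagrange interpolation turns the same formula into a proof of sufficiency. The only facts about FO brackets that we assume are their expression as a Massey product and the Jacobi identity. The other tools are classical: Bertini's theorems, the general position theorem, the existence of symplectic leaves, and del Pezzo's list of surfaces of minimal degree.

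Two ideas are kept from \cite{MP}. One is to evaluate the Schouten bracket at the points of one of the curves. The other is the way of passing from pairs to collections, through incident lines for $n=3$ and through an anticanonical pencil for $n\ge4$. Writing an extension class as a combination of points of $E$ is the idea behind the bosonization of Feigin and Odesskii, and Lemma \ref{main-lem} is a close relative of the formulas in \cite{HP-bos}. Rational normal curves through $n+1$ points of $\P^{n-1}$ were studied by Kapranov \cite{K}, and Alzati and Bolognesi \cite{AB} found them in spaces of extensions over curves of higher genus.

\section{FO brackets and hyperplane sections}

\subsection{The bracket along a hyperplane}

Fix a normal elliptic curve $E\sub\P V$ and a nonzero regular differential $\om$ on $E$. Put $L=\OO(1)|_E$, so that $V^*=H^0(L)$. Serre duality identifies $x\in V$ with the class of an extension
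$$0\to\OO\to\VV\to L\to0 .$$
Explicitly, if $\si:L\dashrightarrow\VV$ is a rational splitting and $\si_p$ is a splitting regular near $p$, then
\begin{equation}\label{Serre-eq}
\lan x,t\ran=\sum_{p\in E}\Res_p\bigl((\si-\si_p)(t)\cdot\om\bigr),\qquad t\in H^0(L).
\end{equation}
Let $\mathbf 1\in H^0(\VV)$ be the image of $1\in H^0(\OO)$. We identify ${\bigwedge}^2\VV$ with $L$ by sending $\mathbf 1\we v$ to the image of $v$ in $L$.

For $x\ne0$, the projection $V\setminus\{0\}\to\P V$ identifies the tangent and cotangent spaces at $[x]$ with $V/\k x$ and $x^\perp\sub V^*$. Sections $s,t\in x^\perp$ lift to sections $\wt s,\wt t\in H^0(\VV)$, and the FO bracket $\Pi=\Pi_E$ is given by
\begin{equation}\label{def-eq}
\Pi_x(s,t)=\lan x,\wt s\we\wt t\,\ran .
\end{equation}
Up to an overall sign, this is the formula of \cite[Lem.\ 2.1]{HP}. Indeed, the map $v\mapsto v\we\wt t$ extends $t:\OO\to L$ to $\VV$, so $\wt s\we\wt t$ represents the triple Massey product of $s$, $x$ and $t$.

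Call $s\in V^*$, or the hyperplane $H=\{s=0\}$, {\it transversal} if $E\cap H$ consists of $n+1$ distinct points $p_0,\ldots,p_n$. In this case define $e_i\in V$ by
$$\lan e_i,t\ran=\Res_{p_i}(t\om/s).$$
Then $e_i$ is a nonzero vector representing $p_i$. These vectors span the $n$-dimensional space $s^\perp$, because a section of $L$ vanishing at all $p_i$ is a multiple of $s$. The residue theorem gives $\sum e_i=0$, and this is therefore the only relation among them.

\begin{lem}\label{main-lem}
Let $s$ be transversal and let $x=\sum a_ie_i\neq0$. Then
\begin{equation}\label{main-eq}
\Pi_x(s,\cdot)=\sum_{i=0}^n a_i^2e_i \quad\text{in } V/\k x.
\end{equation}
\end{lem}

\begin{proof}
Adding a constant $c$ to all $a_i$ changes the right-hand side by $2cx$, so it suffices to treat one presentation of $x$. Choose a lift $\wt s$. As $s(p_i)=0$, we have $\wt s(p_i)=a_i\mathbf 1$ for some $a_i\in\k$. The rational splitting $\si=\wt s/s$ has principal part $a_i/s$ at $p_i$ and is regular elsewhere, so \eqref{Serre-eq} gives $x=\sum a_ie_i$. For $t\in x^\perp$ we have $(\wt s\we\wt t\,)(p_i)=a_it(p_i)$. Hence
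$$\Pi_x(s,t)=\sum a_i\lan e_i,\wt s\we\wt t\,\ran=\sum a_i^2\lan e_i,t\ran,$$
as required.
\end{proof}

\subsection{The linear part along $E$}

The next statement is from \cite[Sec.\ 2.1]{MP}. We derive it directly from \eqref{main-eq}.

\begin{prop}\label{lin-prop}
Let $p\in E$, and let $\tau$ span $T_pE$. If a bivector field $\Pi'$ satisfies $[\Pi_E,\Pi']=0$, then $\Pi'_p=\tau\we v$ for some $v\in T_p\P^n$.
\end{prop}

\begin{proof}
Normalize $\tau$ by $\om(\tau)=1$. Let $p=[x]$, choose $\ell\in V^*$ with $\lan x,\ell\ran=1$, and use the affine chart $v\mapsto[x+v]$ on $T=\ell^\perp\simeq T_p\P^n$.

A general $s\in x^\perp=T^*$ is transversal. Taking $p_0=p$, we get from the definition of $e_0$ that $x=ce_0$ with $c=\lan\tau,s\ran$. A vector $v\in T$ with $\lan v,s\ran=0$ can be written as $\sum_{i\ge1}b_ie_i$. By \eqref{main-eq}, computing modulo $x+\eps v$,
$$\Pi_{x+\eps v}(s,\cdot)=cx+\eps^2\sum_{i\ge1}b_i^2e_i\equiv-\eps cv+O(\eps^2)=\eps\,(v\we\tau)(s,\cdot)+O(\eps^2).$$
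Thus $\Pi_p=0$. Moreover, if $A:T\to{\bigwedge}^2T$ is the linear part of $\Pi$, then $s$ lies in the kernel of $A(v)-v\we\tau$. By density this holds for all pairs $(v,s)$ with $\lan v,s\ran=0$. A skew form whose kernel contains a hyperplane is zero, so $A(v)=v\we\tau$.

In other words, the linear part of $\Pi$ is $\theta\we\tau$, where $\theta$ is the Euler vector field on $T$. Since $\theta$ acts on constant bivectors by $-2$, we obtain
$$0=[\Pi,\Pi']_p=[\theta\we\tau,\Pi'_p]=\pm2\,\tau\we\Pi'_p ,$$
so $\Pi'_p$ is divisible by $\tau$.
\end{proof}

\subsection{Rational normal curves as trajectories}

Let $H=\{s=0\}$ be transversal, and let $q=[x]\in H$, where $x=\sum a_ie_i$. We call the pair $(q,H)$ {\it admissible} if the $a_i$ are pairwise distinct. Equivalently, $q$ is not in the span of any $n-1$ points of $E\cap H$. This is an open condition on $(q,H)$. For an admissible pair, set
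\begin{equation}\label{gamma-eq}
\gamma(u)=\sum_{i=0}^n\frac{e_i}{a_i-u},
\end{equation}
and let $C_{q,H}\sub H$ be the closure of the curve $u\mapsto[\gamma(u)]$. The $a_i$ are determined by $(q,H)$ up to a common affine transformation, which does not affect this curve.

\begin{lem}\label{rnc-lem}
(i) $C_{q,H}$ is a rational normal curve of degree $n-1$ passing through $q$ and $E\cap H$. At each point of $C_{q,H}\setminus E$, the vector $\Pi(s,\cdot)$ is nonzero and tangent to $C_{q,H}$.

\noindent
(ii) Let $q\notin E$. If $n=3$, assume also that $q$ is not the vertex of one of the four quadric cones containing $E$. Then $(q,H)$ is admissible for a general hyperplane $H$ through $q$.
\end{lem}

\begin{proof}
(i) Since $\sum e_i=0$, we have $\gamma(u)=-u^{-2}x+O(u^{-3})$ at infinity. So $\gamma(u)\prod_j(a_j-u)$ is a polynomial of degree $n-1$ with leading coefficient $\pm x$. Its value at $a_i$ is a nonzero multiple of $e_i$, so its $n$ coefficients form a basis of $s^\perp$. This proves the first assertion.

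For $u\neq a_0,\ldots,a_n,\infty$, formula \eqref{main-eq} reads $\Pi_{\gamma(u)}(s,\cdot)=\gamma'(u)$, which is a nonzero tangent vector. At $q$, the vector $\Pi(s,\cdot)$ is tangent by continuity. It is nonzero because the vectors $(1)_i$, $(a_i)_i$, $(a_i^2)_i$ in $\k^{n+1}$ are linearly independent.

(ii) Projection from $q$ maps $E$ onto a nondegenerate curve in $\P^{n-1}$, which has degree at least $n-1$. If this map is not birational, then $2(n-1)\le n+1$. This forces $n=3$ and the image to be a conic, which we have excluded. So the image has degree $n+1$. By the general position theorem \cite[Ch.\ III, \S1]{ACGH}, a general hyperplane of $\P^{n-1}$ meets it in $n+1$ distinct points, any $n-1$ of which are linearly independent. For the corresponding hyperplane $H$ through $q$, the pair $(q,H)$ is admissible.
\end{proof}

\subsection{Surfaces of minimal degree}

We recall del Pezzo's theorem (see \cite{EH}): a surface of minimal degree is a smooth rational normal scroll, a cone over a rational normal curve, or a Veronese surface in $\P^5$. Each of these is rational and is cut out by quadrics, and its general hyperplane section is a rational normal curve.

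For $n\ge4$ the surfaces $S_M$ are on this list. Indeed, let $\pi:E\to\P^1$ be given by $|M|$, and write $\pi_*L=\OO(a)\oplus\OO(b)$. Then $a,b\ge1$ because $H^1(L\otimes M^{-2})=0$, and $a+b=h^0(L)-2=n-1$. The surface $S_M$ is the scroll $S(a,b)$ defined by this bundle. The following facts are also standard.

\begin{lem}\label{surf-lem}
Let $S$ be a surface of minimal degree containing $E$.

\noindent
(i) $E$ is an anticanonical divisor lying in the smooth locus of $S$. If $n\ge4$, then $S$ is smooth.

\noindent
(ii) If $n\ge4$ and $S$ is a scroll, then $S\in\SS_E$. At most four Veronese surfaces contain $E$.

\noindent
(iii) Two distinct normal elliptic curves lie on at most one surface of minimal degree.
\end{lem}

\begin{proof}
(i) If $S$ is a cone, then projection from the vertex maps $E$ onto a rational curve of degree $n-1$. Hence $2(n-1)\le n+1$ and $n=3$. In this case $E$ is the complete intersection of $S$ with another quadric. So it is anticanonical and, being smooth, avoids the vertex.

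If $S$ is smooth, then $H^1(K_S)=0$. Thus $\om$ lifts to $H^0(K_S+E)$, and $K_S+E$ is effective. For a general hyperplane section $C$, adjunction gives $K_S\cdot C=-2-(n-1)=-E\cdot C$. So $K_S+E$ has degree zero, and hence is trivial.

(ii) A ruling $R$ has $E\cdot R=-K_S\cdot R=2$. Therefore the rulings cut out a linear system $|M|$ of degree $2$ on $E$, and $S=S_M$. On a Veronese surface, $E$ is a plane cubic, and $M=\OO_{\P^2}(1)|_E$ is one of the four square roots of $L$. The surface is recovered from $M$ through the isomorphism $S^2H^0(M)\simeq H^0(L)$.

(iii) If $S\ne S'$, then some quadric contains $S$ but not $S'$. It meets $S'$ in a curve of degree $2n-2$, which cannot contain two curves of degree $n+1$.
\end{proof}

We now come to the main step.

\begin{prop}\label{sweep-prop}
Let $E'\ne E$ be a normal elliptic curve with $[\Pi_E,\Pi_{E'}]=0$. Then $E\cup E'$ lies on a surface $S$ of minimal degree. If $n\ge4$, then $\im(\Pi_E)_q=T_qS$ for all $q\in E'\setminus E$.
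\end{prop}

\begin{proof}
Put $\Pi=\Pi_E$. Let $U$ be the set of pairs $(q,H)$ that are admissible for $E$ and have $q\in E'$. By Lemma \ref{rnc-lem}(ii), it is a dense open subset of the irreducible variety $\{(q,H)\ |\ q\in E'\cap H\}$. In particular, a general point of $E'$ occurs in such a pair, and so does a general hyperplane. Formula \eqref{gamma-eq} shows that the curves $C_{q,H}$ form an \'etale locally trivial $\P^1$-bundle over $U$. Hence
$$Z=\bigcup_{(q,H)\in U}C_{q,H}$$
is a constructible set with irreducible closure $S$. By Lemma \ref{rnc-lem}(i), $S$ contains a general point of $E'$ and a general hyperplane section of $E$. Thus $S\supset E\cup E'$ and $\dim S\ge2$.

To show that $\dim S\le2$, we may assume $\k=\C$. Indeed, both curves are defined over an algebraically closed subfield that embeds in $\C$, and the construction of $S$ commutes with extension of algebraically closed fields. Recall that a complex Poisson manifold is partitioned into symplectic leaves (see \cite[Ch.\ 1]{LPV}). These are connected immersed submanifolds with tangent spaces $\im\Pi$, and each trajectory of a local Hamiltonian vector field stays in one leaf.

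Let $E'_0\sub E'$ be the Zariski open set where $\Pi\ne0$. It contains $q$ for every $(q,H)\in U$. By Proposition \ref{lin-prop}, applied to the curve $E'$, we can write $\Pi=\tau\we v$ locally along $E'_0$, with $\tau$ tangent to $E'$ and $v$ not tangent to it. Choose a local function $g$ vanishing on $E'$ with $dg(v)\neq0$. Along $E'_0$ its Hamiltonian vector field is $-dg(v)\tau$. So the connected curve $E'_0$ is locally a Hamiltonian trajectory. It therefore lies in a single leaf $\Lambda$, and $\dim\Lambda=2$.

By Lemma \ref{rnc-lem}(i), the connected curve $C_{q,H}\setminus E$ is locally a trajectory as well, the Hamiltonian being a local equation of $H$. It passes through $q\in\Lambda$, so it lies in $\Lambda$. Hence $Z\sub\Lambda\cup E$. Since $Z$ contains a dense open subset of $S$, we conclude that $\dim S=2$.

By Bertini's theorem, for general $H$ the section $S\cap H$ is reduced and irreducible. It contains some $C_{q,H}$, so it equals $C_{q,H}$. Thus $\deg S=n-1$, and $S$ is nondegenerate because it contains $E$.

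Finally, let $n\ge4$ and $q\in E'\setminus E$. By Lemma \ref{rnc-lem}, for general $s$ vanishing at $q$, the vector $\Pi_q(s,\cdot)$ is nonzero and tangent to $C_{q,H}\sub S$. So $\im\Pi_q$ is a nonzero subspace of $T_qS$ of even dimension. As $S$ is smooth, the two spaces coincide.
\end{proof}

\subsection{Anticanonical pencils}

Let $S$ be a surface of minimal degree, and suppose that $F\in H^0(S,K_S^{-1})$ cuts out a normal elliptic curve. If $F=\phi\,\partial_y\we\partial_z$ in local coordinates, then the Poincar\'e residue
$$\om_F=dy/\phi_z=-dz/\phi_y$$
is a nonzero regular differential on this curve, independent of the coordinates. Let $\Pi_F$ be the FO bracket formed with $\om_F$. The linearity of $F\mapsto\Pi_F$ is due to Hua and Polishchuk (see \cite[Thm.\ 4.4]{HP}). Here is a direct proof.

\begin{prop}\label{pencil-prop}
If $F_1$, $F_2$ and $F_1+\la F_2$ cut out normal elliptic curves on $S$, then $\Pi_{F_1+\la F_2}=\Pi_{F_1}+\la\Pi_{F_2}$.
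\end{prop}

\begin{proof}
By density, it suffices to compare the numbers $\Pi_x(s,t)$ for general $s\in V^*$, all nonzero $x\in s^\perp$, and all $t\in x^\perp$. So we may assume that $s$ is transversal to the three curves and cuts out a rational normal curve $C$ in the smooth locus of $S$. Choose a coordinate $z:C\simeq\P^1$ such that $\infty$ lies on none of the three curves, and choose $\ell\in V^*$ with divisor $(n-1)\infty$ on $C$. Then $t\mapsto t(z):=(t/\ell)|_C$ identifies $V^*/\k s$ with the space of polynomials of degree $\le n-1$. The evaluations $\delta_w:t\mapsto t(w)$, $w\in\k$, span $s^\perp$, so we can write $x=\sum_jc_j\delta_{w_j}$.

Let $F$ be any of the three sections. Near a point of $C\setminus\{\infty\}$, take as coordinates on $S$ the function $y=s/\ell$ and a local extension of $z$. Along $C\setminus\{\infty\}$ we have $F=f(z)\,\partial_y\we\partial_z$. The polynomial $f$ does not depend on the extension of $z$, and it depends linearly on $F$. Its roots are simple, and they are the coordinates $z_0,\ldots,z_n$ of the points where $C$ meets the curve $F=0$. The formula for $\om_F$ and Lagrange interpolation give, in turn,
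$$\lan e_i,t\ran=\frac{t(z_i)}{f'(z_i)},\qquad \delta_w=\sum_i\frac{f(w)}{w-z_i}\,e_i .$$
So by \eqref{main-eq} we have $(\Pi_F)_x(s,t)=\sum_{j,k}c_jc_kB(w_j,w_k)$, where $B$ is the polynomial
$$B(u,w)=\sum_i\frac{f(u)}{u-z_i}\cdot\frac{f(w)}{w-z_i}\,\lan e_i,t\ran=\frac{f(w)t(u)-f(u)t(w)}{w-u}.$$
The second equality follows from $\frac{w-u}{(u-z_i)(w-z_i)}=\frac1{u-z_i}-\frac1{w-z_i}$ and the formula for $\delta_w$. The last expression is linear in $f$, and the choices of $z$, $\ell$, $c_j$, $w_j$ are the same for all three sections.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem C}\label{C-sec}

Necessity is contained in Proposition \ref{sweep-prop}. Conversely, let $E_1\neq E_2$ lie on a surface $S$ of minimal degree. By Lemma \ref{surf-lem}(i), they are cut out by linearly independent sections $F_1,F_2\in H^0(S,K_S^{-1})$. The divisors $D_\la=\{F_1+\la F_2=0\}$ are pairwise distinct, and have degree $n+1$ and arithmetic genus $1$. Being smooth, connected and nondegenerate is an open condition on $\la$, and it holds at $\la=0$. So all but finitely many $D_\la$ are normal elliptic curves. For these $\la$, Proposition \ref{pencil-prop} shows that $\Pi_{F_1}+\la\Pi_{F_2}$ is the FO bracket of $D_\la$. Its Jacobi identity gives $2\la[\Pi_{F_1},\Pi_{F_2}]=0$.
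\qed

\subsection{Proof of Theorem A}

Each $E_i$ is the base locus of a pencil of irreducible quadrics, which we view as a line in $\P(S^2V^*)$. By Theorem C, the collection $(\Pi_{E_i})$ is compatible if and only if any two of these lines meet. This is so when the lines are concurrent or coplanar, which are the two cases of the theorem.

Conversely, suppose that the lines meet pairwise but are not concurrent. Two distinct lines, together with a third one missing their common point, form a triangle. Any line meeting all three sides has at least two points in the plane of the triangle. So all the lines lie in this plane.
\qed

\subsection{Proof of Theorem B}

In both cases of the theorem the curves lie on one surface of minimal degree, so their brackets are compatible by Theorem C.

Now let $(\Pi_{E_i})$ be compatible. We may assume that the collection contains two distinct curves $E_1$ and $E_2$. By Theorem C, they lie on a surface $S$ of minimal degree. By del Pezzo's theorem and Lemma \ref{surf-lem}(i),(ii), it is enough to show that $S$ contains every curve $E$ of the collection. Suppose, on the contrary, that there is a point $q\in E\setminus S$.

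We use the notation of Sec.\ \ref{C-sec}, and let $\la$ run over the infinitely many values for which $D_\la$ is a normal elliptic curve. The bracket $\Pi_{F_1}+\la\Pi_{F_2}$ of $D_\la$ is compatible with $\Pi_E$. So Proposition \ref{sweep-prop} gives a surface $S_\la\supset D_\la\cup E$ of minimal degree with
$$T_qS_\la=\im(\Pi_{F_1}+\la\Pi_{F_2})_q .$$
By Proposition \ref{lin-prop}, we have $(\Pi_{F_j})_q=\tau\we v_j$ for $j=1,2$, where $\tau$ spans $T_qE$. Hence every $T_qS_\la$ lies in the span of $\tau,v_1,v_2$. Let $P\sub\P^n$ be the linear subspace through $q$ having this span as its tangent space. Since $\dim P\le3<n$, the set $P\cap E$ is finite.

If $S_\la$ is a scroll, then by Lemma \ref{surf-lem}(ii) it equals $S_M$, where $M=\OO_E(q+q')$ for some $q'\in E$. The line spanned by the divisor $q+q'$ passes through $q$ and lies on $S_\la$, so it lies in $P$. Thus $q'\in P\cap E$, which leaves finitely many possibilities for $M$. There are also at most four Veronese surfaces through $E$. Consequently $S_\la=S_\mu$ for some $\la\ne\mu$. This surface contains $D_\la\cup D_\mu$, so it equals $S$ by Lemma \ref{surf-lem}(iii). But it also contains $q$, a contradiction.
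\qed

\begin{thebibliography}{99}

\bibitem{AB} A.~Alzati, M.~Bolognesi, {\it A structure theorem for $SU_C(2)$ and the moduli of pointed rational curves}, arXiv:0903.5515.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\it Geometry of algebraic curves}, Vol.~I, Springer, 1985.

\bibitem{CKS} A.~Chirvasitu, R.~Kanda, S.~P.~Smith, {\it The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin-Odesskii and Polishchuk}, J. Symplectic Geom. 23 (2025), 1025--1107.

\bibitem{EH} D.~Eisenbud, J.~Harris, {\it On varieties of minimal degree (a centennial account)}, in {\it Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, AMS, 1987, 3--13.

\bibitem{FO} B.~L.~Feigin, A.~V.~Odesskii, {\it Vector bundles on an elliptic curve and Sklyanin algebras}, in {\it Topics in quantum groups and finite-type invariants}, Amer. Math. Soc. Transl. Ser. 2, 185, AMS, 1998, 65--84.

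\bibitem{GM} L.~Gorodetsky, N.~Markarian, {\it On conormal Lie algebras of Feigin-Odesskii Poisson structures}, arXiv:2403.02805.

\bibitem{HP} Z.~Hua, A.~Polishchuk, {\it Elliptic bihamiltonian structures from relative shifted Poisson structures}, J. Topol. 16 (2023); arXiv:2007.12351.

\bibitem{HP-bos} Z.~Hua, A.~Polishchuk, {\it Bosonization of Feigin-Odesskii Poisson varieties}, arXiv:2306.14719.

\bibitem{K} M.~Kapranov, {\it Veronese curves and Grothendieck-Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\bibitem{LPV} C.~Laurent-Gengoux, A.~Pichereau, P.~Vanhaecke, {\it Poisson structures}, Springer, 2013.

\bibitem{MP} N.~Markarian, A.~Polishchuk, {\it Compatible Feigin-Odesskii Poisson brackets}, Manuscripta Math.; arXiv:2207.07770.

\bibitem{NP} V.~Nordstrom, A.~Polishchuk, {\it Ten compatible Poisson brackets on $\P^5$}, SIGMA 19 (2023), 059.

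\bibitem{OW} A.~Odesskii, T.~Wolf, {\it Compatible quadratic Poisson brackets related to a family of elliptic curves}, J. Geom. Phys. 63 (2013); arXiv:1204.1299.

\bibitem{P} A.~Polishchuk, {\it Poisson structures and birational morphisms associated with bundles on elliptic curves}, Internat. Math. Res. Notices (1998); arXiv:alg-geom/9712022.

\end{thebibliography}

\end{document}
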